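\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathcal K}

\begin{document}
\title{\bf\large Global stability of Lotka-Volterra systems with small diffusion in a heterogeneous environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.} A diffusive Lotka-Volterra system with any number of species and spatially heterogeneous coefficients is studied, assuming that Goh's stability condition holds at each point of the habitat. Neither the size of the heterogeneity nor the signs of the interactions are restricted. First it is proved that, for diffusion of size $\ep$ and Lipschitz coefficients, every positive solution eventually stays within $O(\ep^{1/3})$ of the pointwise equilibrium, and that this rate is optimal. Next it is proved that for small $\ep$ there is a globally asymptotically stable equilibrium solution, under a nondegeneracy condition which allows species to have range boundaries inside the habitat. This condition holds for generic resources in dimension one, and also in dimension two when the interactions are symmetric. An example shows that it cannot be omitted. The proofs combine a Liouville theorem for unequal diffusion rates with a Lyapunov functional whose dissipation is estimated only after integration in time.
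\end{quote}

\section{Introduction}

The composition of an ecological community changes along environmental gradients, as some species reach the edge of their range and others replace them. A basic problem of spatial ecology is to decide when the final distribution is determined by the environment alone, and when it also depends on the initial populations, see \cite{CC,Lou}. We study this problem for the system
\begin{equation}\label{main}
\begin{cases}
\partial_tu_i=\ep d_i(x)\Delta u_i+u_if_i(x,u), & x\in\Om,\ t>0,\ 1\le i\le k,\\
\partial_\nu u_i=0, & x\in\partial\Om,\ t>0,\ 1\le i\le k,\\
u_i(x,0)=\varphi_i(x)\ge,\not\equiv0, & x\in\Ob,\ 1\le i\le k,
\end{cases}
\end{equation}
where $f(x,u)=m(x)-A(x)u$. The habitat $\Om\subset\RR^N$ is a bounded smooth domain, $m=(m_i)$ is the vector of resources, $A=(a_{ij})$ is the interaction matrix, and $\varphi_i\in C(\Ob)$. The $m_i$ and the off-diagonal $a_{ij}$ may have either sign, so competition, predation and mutualism are all included. After a change of scale, small $\ep$ describes a large habitat in which the environment varies slowly.

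A matrix $A$ is \emph{Volterra-Lyapunov stable} (VL-stable) if $QA+A^TQ$ is positive definite for some positive diagonal matrix $Q$. In this case, for each $m\in\RR^k$ there is exactly one $p\in\RR^k$ with
\[
p\ge0,\qquad m-Ap\le0,\qquad p_i(m-Ap)_i=0\quad(1\le i\le k).
\]
It is called the \emph{saturated equilibrium} of $(m,A)$, and it attracts all positive solutions of $u_i'=u_i(m-Au)_i$. This is the theorem of Goh \cite{Goh}, as completed by Takeuchi and Adachi \cite{TA}. Goh's Lyapunov function also applies with diffusion if the environment is homogeneous \cite{Has}. Throughout the paper we assume:
\begin{enumerate}[leftmargin=4em]
\item[$\mathbf{(A_1)}$] $d_i,m_i,a_{ij}\in C^{0,\alpha}(\Ob)$ for some $0<\alpha\le1$, and $d_i>0$ on $\Ob$.
\item[$\mathbf{(A_2)}$] $A(x)$ is VL-stable for each $x\in\Ob$, where $Q$ may depend on $x$.
\end{enumerate}
Let $u^*(x)$ be the saturated equilibrium of $(m(x),A(x))$, and put $g(x)=f(x,u^*(x))$. Without diffusion the community at $x$ tends to $u^*(x)$. We ask whether \eqref{main} inherits this global stability.

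Hutson, Lou and Mischaikow \cite{HLM} proved that it does for two competitors with small diffusion, and presented this as a first step towards relating such systems to their kinetics. Lam and Lou \cite{LL} proved the corresponding result for cooperative systems. He and Ni \cite{HN} classified the dynamics of two weak competitors with constant $A$ for all diffusion rates. These proofs use an order structure which is absent for three or more competitors. For any $k$ and constant $A=I+B$ with $B\ge0$, Ni, Shi and Wang \cite{NSW} obtained global stability from a Lyapunov functional weighted by the equilibrium solution. Their result holds for all diffusion rates, but it requires $I-B$ to be VL-stable, which is much stronger than Goh's condition, and it limits the oscillation of $m$. Recent Lyapunov functionals \cite{QW,YL} for the slow dispersal problem of \cite{DHMP} concern the case $a_{ij}=1$, which lies outside $\mathbf{(A_2)}$. For heterogeneous predator-prey systems, where stability can be lost through Hopf bifurcation, we refer to \cite{LM}.

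Our first result needs no further hypothesis.

\begin{theorem}\label{th1}
Every solution of \eqref{main} is global and bounded. There is a constant $C$, independent of $\ep\in(0,1]$ and of the initial data, such that
\[
\limsup_{t\to\infty}\|u(\cdot,t)-u^*\|_{C(\Ob)}\le C\ep^{\alpha/(2+\alpha)}.
\]
\end{theorem}

For $\alpha=1$ the exponent $1/3$ is optimal (Example \ref{ex1}). To pass from this estimate to convergence, we divide the species at $x$ into \emph{resident}, \emph{excluded} and \emph{marginal} ones:
\[
R(x)=\{i:u_i^*(x)>0\},\quad X(x)=\{i:g_i(x)<0\},\quad J(x)=\{i:u_i^*(x)=g_i(x)=0\}.
\]
A species is marginal on the boundary of its range, and there $u^*(x)$ is not a hyperbolic equilibrium. For disjoint index sets $R$ and $J$ put
\begin{equation}\label{schur}
\mu_J^R=m_J-A_{JR}A_{RR}^{-1}m_R,\qquad S_J^R=A_{JJ}-A_{JR}A_{RR}^{-1}A_{RJ}.
\end{equation}
These are the resources and interactions of the species in $J$ when those in $R$ are at equilibrium. An equilibrium solution is called globally asymptotically stable if it is stable in $C(\Ob)$ and every solution of \eqref{main} converges to it in $C^2(\Ob)$.

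\begin{theorem}\label{th2}
Assume either $\mathbf{(H_1)}$ or $\mathbf{(H_2)}$ below.
\begin{enumerate}[leftmargin=4em]
\item[$\mathbf{(H_1)}$] At each point of $\Ob$ at most one species is marginal.
\item[$\mathbf{(H_2)}$] The coefficients belong to $C^1(\Ob)$. At each $x\in\Ob$ with $J=J(x)\ne\emptyset$, and with $R=R(x)$,
\begin{enumerate}
\item[{\rm(a)}] the components of $\mu_J^R$ have linearly independent gradients at $x$ (tangential gradients if $x\in\partial\Om$);
\item[{\rm(b)}] there are $\omega_j>0$ such that $\sum_{j\in J}\omega_j|y_j|y_j(S_J^R(x)y)_j>0$ for all $y\in\RR^J\setminus\{0\}$.
\end{enumerate}
\end{enumerate}
Then for all small $\ep>0$, problem \eqref{main} has a globally asymptotically stable equilibrium solution $v^\ep$. Moreover $v_i^\ep>0$ on $\Ob$ if $u_i^*\not\equiv0$, and $v_i^\ep\equiv0$ if $g_i<0$ on $\Ob$.
\end{theorem}

Condition (b) is a restriction only where several range boundaries meet, and (a) is generic. This leads to the following heterogeneous form of Goh's theorem.

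\begin{corollary}\label{cor}
Let $d_i,a_{ij}\in C^1(\Ob)$, and assume one of the following:
\begin{enumerate}
\item[{\rm(i)}] $N=1$.
\item[{\rm(ii)}] $N=2$ and $A(x)$ is symmetric. More generally, $N=2$ and every $2\times2$ matrix $S_J^R(x)$ satisfies $s_{12}s_{21}\ge-16s_{11}s_{22}$.
\item[{\rm(iii)}] $N$ is arbitrary, and for each $x$ there is a positive vector $\xi$ with $a_{ii}\xi_i>\sum_{j\ne i}|a_{ij}|\xi_j$ for all $i$.
\end{enumerate}
Then the conclusion of Theorem \ref{th2} holds for all $m$ in an open dense subset of $C^1(\Ob;\RR^k)$.
\end{corollary}

Some hypothesis on the marginal species is necessary. In Example \ref{ex2}, three competitors satisfy $\mathbf{(A_2)}$ and (b), yet there are two stable equilibrium solutions for every small $\ep$. We do not know whether (b) can be omitted when (a) holds. In \eqref{main} the ratios of the diffusion rates are fixed; if no species is marginal anywhere, the rates may also tend to zero independently (Theorem \ref{th3}).

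Theorem \ref{th1} is proved by rescaling, in the manner of \cite{GS}, at each of the scales set by the abundances of the species. The limits are identified by a Liouville theorem. Liouville theorems based on a Lyapunov function are known for positive equilibria \cite{GuS}. Marginal species give only quadratic dissipation, which we handle with a test function suited to all the diffusion rates at once. For Theorem \ref{th2} we use a functional built on the equilibrium solution, following \cite{NSW}, but with a cubic dissipation. The cubic multiplier comes from the two-species arguments of \cite{HN,BL}. Under $\mathbf{(A_2)}$ this dissipation has no sign. The main step is to show that the difference of two solutions lies close to the kernel of the kinetic Jacobian, in an integral sense, so that a sign is needed only on this kernel.

Section 2 collects the tools. Theorem \ref{th1} is proved in Section 3 and Theorem \ref{th2} in Section 4. Section 5 contains the proof of Corollary \ref{cor} and the counterexample.

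\section{Preliminaries}

Principal submatrices of a VL-stable matrix are VL-stable. So are the Schur complements in \eqref{schur}, since $y\cdot QAy=y_J\cdot Q_{JJ}S_J^Ry_J$ when $y$ is supported in $R\cup J$ and $(Ay)_R=0$. VL-stability is preserved under multiplication on the left by a positive diagonal matrix. A block triangular matrix with VL-stable diagonal blocks is VL-stable, as one sees by giving one block a large weight. By a partition of unity we choose $Q(x)={\rm diag}(q_i(x))$ continuous, with $y\cdot Q(x)A(x)y\ge c|y|^2$ on $\Ob$.

Let $p,p'$ be the saturated equilibria of $(m,A),(m',A')$, and let $y\cdot QAy\ge c|y|^2$. Each product $(p_i-p_i')[(m-Ap)_i-(m'-A'p')_i]$ is nonnegative. Summing with weights $q_i$ gives
\begin{equation}\label{lip}
|p-p'|\le c^{-1}|Q|\,|m-m'-(A-A')p'|.
\end{equation}
In particular $u^*,g\in C^{0,\alpha}(\Ob)$.

We often rescale by $x=x_n+r_n\xi$, where $x_n\to x_0$ in $\Ob$ and $r_n\to0$. We then write $D_i=d_i(x_0)$, $A_0=A(x_0)$ and $\mathcal L_n=\partial_s-d_i(x_n+r_n\xi)\Delta_\xi$. Along a subsequence, the rescaled domains $\Om_n$ tend to $\RR^N$ or to a half-space. For functions satisfying the Neumann condition, the following standard facts hold up to $\partial\Om_n$, uniformly for large $n$; see \cite[Chapter VII]{Lie}.
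\begin{enumerate}[leftmargin=4em]
\item[$\mathbf{(P_1)}$] If $y^n$ and $\mathcal L_ny^n$ are bounded on a cylinder, then a subsequence converges uniformly, with its spatial gradient, on smaller cylinders with the same top. For systems with $|\mathcal L_ny^n|\le C|y^n|$, an $L^2$ bound on $y^n$ is enough.
\item[$\mathbf{(P_2)}$] If $y^n\ge0$, $\mathcal L_ny^n\le0$ and $y^n\to0$ in $L^1$ on bounded sets, then $y^n\to0$ locally uniformly.
\item[$\mathbf{(P_3)}$] If $y\ge0$ and $|\mathcal L_ny|\le Cy$ in $(\Om_n\cap B_{2K})\times(-1,1]$, then
$\sup_{\Om_n\cap B_K}y(\cdot,0)\le C'\inf_{\Om_n\cap B_K}y(\cdot,1)$, where $C'$ depends on $C$ and $K$.
\end{enumerate}
Limits defined on a half-space are always extended by even reflection.

\begin{lemma}\label{liou}
Let $D_i,c>0$. Let $z_i\ge0$ be bounded in $C^{2,1}(\RR^N\times(-\infty,0])$ and satisfy
\[
\sum_i(\partial_tz_i-D_i\Delta z_i)\le-c\Big(\sum_iz_i\Big)^2.
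\]
Then all $z_i$ vanish identically.
\end{lemma}

\begin{proof}
Choose $0<a<\min D_i\le\max D_i<b$. With $\Gamma(x,\tau)=(4\pi\tau)^{-N/2}e^{-|x|^2/4\tau}$ and $s=1-t$, put
\[
\phi(x,t)=\int_{as}^{bs}\Gamma(x,\tau)\,d\tau.
\]
Then $\int\phi\,dx=(b-a)s$, and for every $i$,
\[
\partial_t\phi+D_i\Delta\phi=-(b-D_i)\Gamma(x,bs)-(D_i-a)\Gamma(x,as)\le0.
\]
By the Cauchy-Schwarz inequality, $Y(t)=\int\phi\sum_iz_i\,dx$ therefore satisfies
\[
Y'\le-c\int\phi\Big(\sum_iz_i\Big)^2dx\le-\frac{cY^2}{(b-a)(1-t)}.
\]
If $Y(t_0)>0$, then $Y>0$ on $(-\infty,t_0]$, and
$1/Y(t_0)\ge\frac{c}{b-a}\log\frac{1-t}{1-t_0}$ for all $t<t_0$. This is impossible.
\end{proof}

The next lemma is a first application. For constant coefficients, global existence is contained in \cite{FMT}.

\begin{lemma}\label{bdd}
Fix $\ep>0$. Every solution of \eqref{main} is global and bounded. The nonnegative solutions of
\begin{equation}\label{homot}
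\ep d_i\Delta v_i+v_i\big[\tau f_i(x,v)-(1-\tau)v_i\big]+\sigma=0,\qquad\partial_\nu v_i=0,
\end{equation}
are bounded uniformly for $\tau,\sigma\in[0,1]$.
\end{lemma}

\begin{proof}
If $u$ is unbounded on its interval of existence, there are $(x_n,t_n)$ with $\inf t_n>0$ and
\[
M_n=|u(x_n,t_n)|=\max_{\Ob\times[0,t_n]}|u|\to\infty.
\]
By $\mathbf{(P_1)}$, a subsequence of $M_n^{-1}u(x_n+(\ep/M_n)^{1/2}\xi,t_n+s/M_n)$ converges to a bounded solution $U\ge0$ of
\[
\partial_sU_i=D_i\Delta U_i-U_i(A_0U)_i\quad\text{in }\RR^N\times(-\infty,0],\qquad|U(0,0)|=1.
\]
This contradicts Lemma \ref{liou} with $z_i=q_i(x_0)U_i$. The same argument applies to \eqref{homot}, because $\tau A_0+(1-\tau)I$ is VL-stable.
\end{proof}

Finally we localize Goh's Lyapunov function. Let $e(u;p)=\int_p^u(1-p/s)\,ds\ge0$, so that $e(u;0)=u$. For $z\in\Ob$ and small $\ell$ we use the cutoff function
\[
\chi(x)=\beta_1\Big(\frac{|x-z|^2}{\ell^2}+\beta_2\Big(\frac{{\rm dist}(x,\partial\Om)}{\ell}\Big)\Big).
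\]
Here $\beta_1$ is smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The smooth function $\beta_2$ takes values in $[0,1/4]$, is constant on $[1,\infty)$, and has $\beta_2'(0)=2$. Thus $\chi=1$ in $B_{\ell/2}(z)$, $\chi=0$ outside $B_\ell(z)$, and $\rho=\chi^4$ satisfies
\[
\partial_\nu\rho\ge0\ \text{ on }\partial\Om,\qquad|\Delta\rho|+|\nabla\rho|^2/\rho\le C\ell^{-2}\chi^2.
\]

\begin{lemma}\label{ent}
There are $c,C,\ell_0>0$, depending only on $\Om$, $A$ and the $d_i$, with the following property. Let $\sigma\ge0$, and let $u>0$ solve $\partial_tu_i=\ep d_i\Delta u_i+u_if_i(x,u)+\sigma$ with $\partial_\nu u_i=0$. Let $\ell\le\ell_0$, $p\in[0,\infty)^k$ and $\zeta\ge0$. Suppose that in $\Om\cap B_\ell(z)$ we have $f_i(x,p)\le\zeta$ for all $i$, and $f_i(x,p)\ge-\zeta$ when $p_i>0$. Put
\[
E(t)=\ell^{-N}\int_\Om\rho\sum_i\frac{q_i(z)d_i(z)}{d_i(x)}e(u_i;p_i)\,dx,\qquad V(t)=\ell^{-N}\int_\Om\rho|u-p|^2dx.
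\]
Then $E'\le-cV+C(\zeta^2+\ep^2\ell^{-4}+\sigma)$.
\end{lemma}

\begin{proof}
Write $e_i=e(u_i;p_i)$, with primes for derivatives in $u_i$. Then
\[
\partial_te_i\le\ep d_ie_i'\Delta u_i-(u_i-p_i)(A(x)(u-p))_i+\zeta|u_i-p_i|+\sigma.
\]
If $\ell_0$ is small, the weights in $E$ are close to $q_i(x)$. Hence the weighted sum of the quadratic terms is at most $-2c|u-p|^2$ for some $c>0$.

For the diffusion term put $e_i^+=e(\max\{u_i,p_i\};p_i)$, so that $0\le e_i^+\le|u_i-p_i|$. Integration by parts and Young's inequality give
\begin{align*}
\int_\Om\rho e_i'\Delta u_i&=-\int_\Om\rho e_i''|\nabla u_i|^2-\int_{\{u_i<p_i\}}e_i'\nabla\rho\cdot\nabla u_i-\int_\Om\nabla\rho\cdot\nabla e_i^+\\
&\le\int_{\{u_i<p_i\}}\frac{|\nabla\rho|^2}{4\rho}\frac{(u_i-p_i)^2}{p_i}+\int_\Om e_i^+\Delta\rho\le C\ell^{-2}\int_\Om\chi^2|u_i-p_i|.
\end{align*}
A second use of Young's inequality absorbs the terms which are linear in $|u-p|$.
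\end{proof}

\section{Approximation by the pointwise equilibrium}

\begin{proof}[Proof of Theorem {\rm\ref{th1}}]
Boundedness was proved in Lemma \ref{bdd}. If the estimate fails, there are $\ep_n\in(0,1]$ and solutions $u^n$ such that
\[
M_n:=\limsup_{t\to\infty}\|u^n(\cdot,t)-u^*\|_{C(\Ob)}\quad\text{satisfies}\quad M_n\ep_n^{-\alpha/(2+\alpha)}\to\infty.
\]
Then $r_n=(\ep_n/M_n)^{1/2}\to0$ and $r_n^\alpha=o(M_n)$. After a shift in time, $u^n>0$ and $|u^n-u^*|\le2M_n$ for $t\ge0$. For fixed $n$ the functions $u^n(\cdot,t)$ are equicontinuous, so there is $x_n\in\Ob$ with
\begin{equation}\label{xn}
\limsup_{t\to\infty}|u^n(x_n,t)-u^*(x_n)|=M_n.
\end{equation}
Along a subsequence,
\[
x_n\to x_0,\qquad u_i^*(x_n)/M_n\to P_i\in[0,\infty],\qquad g_i(x_n)/M_n\to\gamma_i\in[-\infty,0].
\]
If $P_i>0$, then $g_i(x_n)=0$ for large $n$. Put $p_i^n=u_i^*(x_n)$ if $P_i>0$, and $p_i^n=0$ otherwise. For each fixed $L$ and large $n$,
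\begin{equation}\label{loc}
|u^n-p^n|\le3M_n,\qquad f(x,p^n)=g(x_n)+o(M_n)\qquad\text{in }\Om\cap B_{Lr_n}(x_n).
\end{equation}

\emph{Step 1. A lower bound.} Let $I=\{i:0<P_i<\infty\}$. We claim that there is $\kappa>0$ such that, for every $L$ and all $n\ge n(L)$,
\begin{equation}\label{lower}
u_i^n\ge\kappa M_n\quad\text{in }\Om\cap B_{Lr_n}(x_n),\ \text{ for }i\in I\text{ and }t\ge T(n,L).
\end{equation}
Assume $I\ne\emptyset$ and write $M=M_n$. Apply Lemma \ref{ent} with $z\in\Ob\cap B_{Lr_n}(x_n)$, $p=p^n$, $\sigma=0$ and $\ell=Kr_n$, where $K$ will be fixed below. By \eqref{loc} we can take $\zeta=o(M)$, so that $E'\le-cV+2CK^{-4}M^2$ for large $n$.

Choose $b>0$, depending only on $\Om$ and the $P_i$, so that $V\le bM^2$ forces each $u_i^n$, $i\in I$, to exceed $P_iM/2$ somewhere in $B_{\ell/2}(z)$. Call $t\ge1/M$ \emph{good} if $V(t)\le bM^2$. Fix $K$ with $2CK^{-4}\le cb/2$. Then for $t\ge1/M$,
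\begin{equation}\label{good}
E'(t)\le\tfrac12cbM^2,\qquad\text{and}\quad E'(t)\le-\tfrac12cbM^2\ \text{ if $t$ is not good}.
\end{equation}
Since $E\ge0$, good times exist.

Let $t$ be good. For $i\in I$ we have $|f_i(x,u^n)|\le CM$ in $B_{2\ell}(z)$. So $\mathbf{(P_3)}$, on the length scale $r_n$ and time scale $1/M$, gives $u_i^n\ge\kappa_1M$ in $B_\ell(z)$ at time $t+1/M$. For $i\notin I$, either $p_i^n=0$ or $u_i^n\ge p_i^n/2$ there, and so $e(u_i^n;p_i^n)\le|u_i^n-p_i^n|\le3M$. Therefore $E(t+1/M)\le C_1M$.

For an arbitrary large $t$, apply this bound to the last good time not exceeding $t-1/M$, and then use \eqref{good}. We obtain $E(t)\le(C_1+cb/2)M$. Consequently each $u_i^n(\cdot,t)$, $i\in I$, is at least $\kappa_2M$ somewhere in $B_{\ell/2}(z)$. By $\mathbf{(P_3)}$ again, $u_i^n\ge\kappa M$ in $B_\ell(z)$ for all large $t$. These constants do not depend on $L$, $z$ or $n$. Finitely many such balls cover $\Om\cap B_{Lr_n}(x_n)$, which proves \eqref{lower}.

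\emph{Step 2. The coarsest scale.} Let $L_n\to\infty$ so slowly that $n\ge n(L_n)$. By \eqref{xn} we can choose $t_n\ge T(n,L_n)+n/M_n$ with $|u^n(x_n,t_n)-p^n|\ge M_n/2$. For a sequence $\lambda_n\ge M_n$ put
\[
y^n(\xi,s)=M_n^{-1}\big[u^n\big(x_n+(\ep_n/\lambda_n)^{1/2}\xi,\ t_n+s/\lambda_n\big)-p^n\big].
\]
The value $y^n(0,0)$ does not depend on $\lambda_n$, and $|y^n(0,0)|\ge1/2$. On bounded sets we have $|y^n|\le3$ and
\begin{equation}\label{resc}
\partial_sy_i^n-d_i\Delta y_i^n=\frac{p_i^n+M_ny_i^n}{\lambda_n}\Big[\frac{g_i(x_n)}{M_n}-(A_0y^n)_i+o(1)\Big].
\end{equation}
Let $y$ be a weak-$*$ limit of $y^n$. If $p_i^n/\lambda_n\to\infty$, we divide \eqref{resc} by $d_ip_i^n/\lambda_n$ and pass to the limit in distributions. This shows that
\begin{equation}\label{alg}
(A_0y)_i=0\quad\text{whenever }p_i^n/\lambda_n\to\infty.
\end{equation}

Take first $\lambda_n=M_n$. Let $F=\{i:P_i=\infty\}$ and $Z=\{i:\gamma_i=-\infty\}$, and let $H$ consist of the remaining indices. For $i\in Z$ we have $y_i^n\ge0$, and the right side of \eqref{resc} is at most $-K_ny_i^n$ with $K_n\to\infty$. Testing the equation gives $y_i^n\to0$ in $L^1$ on bounded sets, and by $\mathbf{(P_2)}$ the convergence is locally uniform.

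For $i\in H$, $y_i^n$ converges locally uniformly by $\mathbf{(P_1)}$. Eliminating $y_F$ by \eqref{alg}, we find that $U_i=P_i+y_i\ge0$ solves
\[
\partial_sU_i=D_i\Delta U_i+U_i\big[\gamma_i-(Sy_H)_i\big]\quad\text{in }\RR^N\times\RR,\qquad S=S_H^F(x_0).
\]
If $P_i>0$, then $\gamma_i=0$ and $U_i\ge\kappa$ by \eqref{lower}. If $P_i=0$, then $\gamma_iy_i\le0$. Hence the functions $z_i=q_i(x_0)e(U_i;P_i)$ satisfy $0\le z_i\le C|y_i|$ and
\[
\sum_{i\in H}(\partial_sz_i-D_i\Delta z_i)\le-\sum_{i\in H}q_i(x_0)y_i(Sy_H)_i\le-c|y_H|^2.
\]
Lemma \ref{liou} gives $y_H=0$. Thus $y_i^n\to0$ locally uniformly for all $i\notin F$.

\emph{Step 3. The finer scales.} Along a subsequence, split $F$ into groups $F_1,F_2,\dots$ such that $p_i^n/p_j^n$ has a finite positive limit when $i,j$ lie in the same group, and tends to infinity when $i$ lies in a later group than $j$. We treat the groups in order, taking $\lambda_n=p_j^n$ for some $j\in F_l$.

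The components already treated still tend to zero locally uniformly, because bounded sets at the new scale lie in the unit cylinders of the earlier scales. The later groups satisfy \eqref{alg}. The components in $F_l$ therefore converge locally uniformly to a bounded solution of
\begin{equation}\label{lin}
\partial_sy_i-D_i\Delta y_i=-\pi_i(Sy_{F_l})_i\quad\text{in }\RR^N\times\RR,\qquad i\in F_l,
\end{equation}
where $\pi_i=\lim p_i^n/\lambda_n>0$ and $S$ is a Schur complement as in \eqref{schur}. Lemma \ref{liou}, with $z_i=q_i(x_0)y_i^2/\pi_i$, shows that this solution vanishes. After the last group we have $y^n(0,0)\to0$, a contradiction.
\end{proof}

\begin{example}\label{ex1}
Let $\theta>0$ solve $\ep\theta''+\theta(x-\theta)=0$ in $(-1,1)$ with $\theta'(\pm1)=0$. Here $u^*=x^+$. Put $\eta=\ep^{1/3}\le1$ and write $\|\theta-x^+\|_\infty=\kappa\eta$. On $[-\eta,\eta]$ the equation gives $|\theta''|\le\kappa(1+\kappa)/\eta$, so
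\[
(1-4\kappa)\eta\le\theta(\eta)-2\theta(0)+\theta(-\eta)\le\kappa(1+\kappa)\eta.
\]
Hence $\kappa>1/6$, and the exponent $1/3$ cannot be improved even for smooth coefficients.
\end{example}

\section{Global stability of the equilibrium solution}

\subsection{Existence and estimates of the equilibrium solution}

\begin{proposition}\label{ss}
For small $\ep$, problem \eqref{main} has a nonnegative equilibrium solution $v=v^\ep$ such that
\begin{gather}
|v-u^*|+|f(x,v)-g|\le C_0\ep^{\alpha/(2+\alpha)}\quad\text{on }\Ob,\label{close}\\
\int_\Om\frac{f_i(x,v)}{d_i}\phi^2\le\ep\int_\Om|\nabla\phi|^2\quad\text{for all }\phi\in H^1(\Om),\ 1\le i\le k.\label{sat}
\end{gather}
Each $v_i$ is either positive on $\Ob$ or identically zero. It is positive if $u_i^*\not\equiv0$, and zero if $g_i<0$ on $\Ob$.
\end{proposition}

\begin{proof}
Fix $\sigma\in(0,1]$, and replace $v$ by $v^+$ in the reaction term of \eqref{homot}. By the maximum principle and Hopf's lemma all solutions are positive, and by Lemma \ref{bdd} they are uniformly bounded. For $\tau=0$ the only solution is $v_i\equiv\sqrt\sigma$, and it is nondegenerate. The Leray-Schauder degree therefore gives a solution $v^\sigma>0$ for $\tau=1$.

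Along a sequence $\sigma\to0$, $v^\sigma$ converges in $C^2(\Ob)$ to an equilibrium solution $v\ge0$. Each component is positive or zero by the strong maximum principle. Multiplying $\ep d_i\Delta v_i^\sigma+f_i(x,v^\sigma)v_i^\sigma\le0$ by $\phi^2/(d_iv_i^\sigma)$, integrating and letting $\sigma\to0$, we get \eqref{sat}.

Apply Lemma \ref{ent} to $v^\sigma$ with $p=u^*(z)$, $\ell=\ep^{1/3}$ and $\zeta=C\ell^\alpha$, and let $\sigma\to0$. Since $E'=0$, the mean of $|v-u^*(z)|^2$ over $\Om\cap B_{\ell/2}(z)$ tends to zero with $\ep$. So for small $\ep$, $v_i>0$ whenever $u_i^*\not\equiv0$. Deleting the species with $v_i\equiv0$ therefore leaves $u^*$ unchanged, and Theorem \ref{th1} for the remaining subsystem gives \eqref{close}. If $g_i<0$ on $\Ob$, then $f_i(x,v)<0$ by \eqref{close}, and so $v_i\equiv0$.
\end{proof}

\begin{lemma}\label{gap}
Assume $\mathbf{(H_2)}$. There is $\Lambda>0$ such that, for all small $\ep$ and all $i$,
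\begin{equation}\label{gap1}
\Lambda v_i-f_i(x,v)\ge\ep^{1/3}\quad\text{on }\Ob.
\end{equation}
Consequently, for $\psi\in C^1(\Ob)$,
\begin{equation}\label{hardy}
\ep^{1/3}\int_\Om\frac{v_i^2\psi^2}{d_i}\le\Lambda\int_\Om\frac{v_i^3\psi^2}{d_i}+\ep\int_\Om v_i^2|\nabla\psi|^2.
\end{equation}
\end{lemma}

\begin{proof}
We can take $\alpha=1$. If \eqref{gap1} fails, there are $i$, $\ep_n\to0$ and $x_n\to x_0$ such that $nv_i-f_i(x,v)<\eta_n:=\ep_n^{1/3}$ at $x_n$. By \eqref{close},
\begin{equation}\label{small}
v_i(x_n)=o(\eta_n),\qquad|g_i(x_n)|\le(C_0+1)\eta_n,\qquad u_i^*(x_n)\to0.
\end{equation}
Thus $i\in J:=J(x_0)$. Let $R=R(x_0)$, $\mu=\mu_J^R$ and $S=S_J^R$. Near $x_0$ the species in $R$ remain resident and those in $X(x_0)$ remain excluded. Hence $g_J=\mu-Su_J^*$ there, and $u_J^*(x)$ is the saturated equilibrium of $(\mu(x),S(x))$.

Let $\tau_n=2(C_0+1)\eta_n$, let $\mathbf e_i$ be the $i$-th unit vector, and put
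\[
\hat u=u_J^*(x_n)+\tau_n\mathbf e_i,\qquad\hat\mu=S(x_n)\hat u+g_J(x_n)-g_i(x_n)\mathbf e_i.
\]
Then $\hat u$ is the saturated equilibrium of $(\hat\mu,S(x_n))$. Also $\hat u\to0$ and $|\hat\mu-\mu(x_n)|\le C\eta_n$. By (a) and the implicit function theorem, there is $x_n'\in\Ob$ with $\mu(x_n')=\hat\mu$ and $|x_n'-x_n|\le C\eta_n$. If $x_0\in\partial\Om$, we find $x_n'$ on the surface through $x_n$ parallel to $\partial\Om$. By \eqref{lip},
\[
|u_J^*(x_n')-\hat u|\le C|S(x_n')-S(x_n)|\,|\hat u|=o(\eta_n).
\]
So $u_i^*(x_n')\ge\tau_n/2$, and $v_i(x_n')\ge\eta_n$ by \eqref{close}. Within distance $O(\eta_n)$ of $x_n$ we have $|f_i(x,v)|\le C\eta_n=C\ep_n\eta_n^{-2}$. Thus $\mathbf{(P_3)}$ on the length scale $\eta_n$ gives $v_i(x_n)\ge c\eta_n$, contrary to \eqref{small}.

To obtain \eqref{hardy}, multiply \eqref{gap1} by $v_i^2\psi^2/d_i$ and use
\[
-\int_\Om\frac{f_i(x,v)}{d_i}v_i^2\psi^2=\ep\int_\Om v_i\psi^2\Delta v_i\le\ep\int_\Om v_i^2|\nabla\psi|^2.\qedhere
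\]
\end{proof}

\subsection{An estimate for the linearized system}

Let $\KK(x)$ be the Jacobian of the reaction term at $u^*(x)$, that is,
\[
(\KK(x)y)_i=g_i(x)y_i-u_i^*(x)(A(x)y)_i.
\]
This matrix is continuous in $x$, but its rank changes at range boundaries. The next estimate holds regardless, and uses neither $\mathbf{(H_1)}$ nor $\mathbf{(H_2)}$.

\begin{proposition}\label{slave}
For every $\theta>0$ there are $\kappa>0$ and $T_0\ge1$ with the following property. Let $\ep\le\kappa$ and $|B(x,t)-\KK(x)|\le\kappa$. If $w$ solves
\begin{equation}\label{weq}
\partial_tw_i-\ep d_i\Delta w_i=(Bw)_i,\qquad\partial_\nu w_i=0,
\end{equation}
for $T-T_0<t\le T'$, then
\[
\int_T^{T'}\!\!\int_\Om|\KK(x)w|^3\le\theta\int_{T-T_0}^{T'}\int_\Om|w|^3.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Constant coefficients.} Fix $x_0\in\Ob$ and freeze all coefficients and index sets at $x_0$. Constants in this step may depend on $x_0$. Let $D={\rm diag}(D_i)$, $L\ge8$ and $\mathcal Q_L=B_L\times(-L^2,0]$. We claim that a solution of $\partial_sy-D\Delta y=\KK y$ in $\mathcal Q_L$ satisfies
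\begin{equation}\label{frozen}
|\KK y(0,0)|\le C(x_0)L^{-2}Y,\qquad\text{where }Y^3=\frac1{|\mathcal Q_L|}\int_{\mathcal Q_L}|y|^3.
\end{equation}
The components of $y_J$ solve heat equations, so $|\partial_sy_J|+|\Delta y_J|\le CL^{-2}Y$ in $\mathcal Q_{L/2}$. The vector $Z=(y_R+A_{RR}^{-1}A_{RJ}y_J,\ y_X)$ therefore satisfies
\[
\partial_sZ_i-D_i\Delta Z_i+(B_0Z)_i=G_i,\qquad|G|\le CL^{-2}Y\ \text{ in }\mathcal Q_{L/2},
\]
where
\[
B_0=\begin{bmatrix}{\rm diag}(u_R^*)A_{RR}&{\rm diag}(u_R^*)A_{RX}\\0&-{\rm diag}(g_X)\end{bmatrix},\qquad|\KK y|=|B_0Z|.
\]
The matrix $B_0$ is VL-stable, say with diagonal matrix $Q_0$.

Let $\chi_0$ be a cutoff function with first derivatives bounded independently of $L$, equal to $1$ on $\mathcal Q_{L/4}$ and to $0$ near the parabolic boundary of $\mathcal Q_{L/2}$. Put $\rho_0=\chi_0^2e^{\gamma(s-|\xi|)}$ with $0<\gamma<1$. Testing the system with $\rho_0Q_0Z$ gives
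\[
\int\rho_0|Z|^2\le C\int\Big(|\partial_s\rho_0|+\frac{|\nabla\rho_0|^2}{\rho_0}\Big)|Z|^2+C\int\rho_0|G|^2.
\]
The bracket is at most $C\gamma\rho_0+Ce^{-\gamma L/4}$. Fixing $\gamma$ small, we obtain
\[
\int_{\mathcal Q_1}|Z|^2\le C\big(L^{N+2}e^{-\gamma L/4}+L^{-4}\big)Y^2\le CL^{-4}Y^2.
\]
Interior estimates now give $|Z(0,0)|\le CL^{-2}Y$, and \eqref{frozen} follows.

\emph{Step 2. Perturbation.} Let $\theta'=3^{-N}\theta$, and choose $L=L(x_0)$ with $2C(x_0)^3L^{-6}<\theta'$. We claim that there is $\kappa(x_0)>0$ such that
\begin{equation}\label{point}
|\KK(x)w(x,t)|^3\le\frac{\theta'}{L^2|B_{L\sqrt\ep}|}\int_{t-L^2}^t\int_{\Om\cap B_{L\sqrt\ep}(x)}|w|^3
\end{equation}
whenever $|x-x_0|$, $\ep$ and $\sup|B-\KK|$ are at most $\kappa(x_0)$.

Otherwise take a sequence of counterexamples at points $(x_n,t_n)$. Rescale space by $\sqrt{\ep_n}$ about $x_n$, shift $t_n$ to $0$, and normalize so that the right side of \eqref{point} equals $\theta'$. By $\mathbf{(P_1)}$ a subsequence converges to a solution $y$ of the frozen system with $|\KK y(0,0)|^3\ge\theta'$. After reflection if necessary, $y$ is defined in $\mathcal Q_L$, and $Y^3\le2$ by Fatou's lemma. This contradicts \eqref{frozen}.

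\emph{Step 3. Integration.} Cover $\Ob$ by finitely many balls $B_{\kappa(x_0)}(x_0)$, and let $T_0$ be the largest of the corresponding numbers $L(x_0)^2$. Choose a grid of cubes so fine that the part of $\Ob$ in each cube lies in one of these balls. Integrate \eqref{point} over such a part and over $(T,T')$. By Fubini's theorem, the result is at most $\theta'$ times the integral of $|w|^3$ over $(T-T_0,T')$ and the $\sqrt{T_0\ep}$-neighborhood of the cube. For small $\ep$, each point lies in at most $3^N$ of these neighborhoods. Summing over the cubes proves the proposition.
\end{proof}

\subsection{The Lyapunov functional}

\begin{proof}[Proof of Theorem {\rm\ref{th2}}]
\emph{Step 1. The weights.} For positive functions $W_i$ put
\[
\Phi(x,y)=\sum_i\frac{W_i(x)}{d_i(x)}|y_i|y_i(A(x)y)_i.
\]
If $\KK(x)y=0$, then $y_X=0$ and $(Ay)_R=0$. In this case $(Ay)_J=S_J^Ry_J$, only the marginal species contribute to $\Phi$, and $y\ne0$ implies $y_J\ne0$.

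Under $\mathbf{(H_1)}$ we take $W_i\equiv1$. Since a $1\times1$ Schur complement is positive, $\Phi>0$ on the compact set
\[
\Sigma=\{(x,y):x\in\Ob,\ |y|=1,\ \KK(x)y=0\}.
\]
Under $\mathbf{(H_2)}$, condition (b) gives for each $x_0$ constant weights with $\Phi>0$ at the points of $\Sigma$ over $x_0$. By compactness of $\Sigma$ they also work for $x$ near $x_0$. Since $\Phi$ is linear in the weights, a partition of unity gives smooth $W_i>0$ with $\Phi>0$ on $\Sigma$.

In both cases, compactness and homogeneity yield $c_1,C_1>0$, independent of $\ep$, such that
\begin{equation}\label{fins}
\Phi(x,y)\ge3c_1|y|^3-C_1|\KK(x)y|^3\qquad\text{on }\Ob\times\RR^k.
\end{equation}

\emph{Step 2. The functional.} Let $v$ be given by Proposition \ref{ss}, put $w=u-v$, and define
\[
F(t)=\sum_i\int_\Om\frac{W_i}{d_i}\int_{v_i(x)}^{u_i(x,t)}\frac{|s-v_i|(s-v_i)}{s}\,ds\,dx\ge0.
\]
Since $f(x,u)=f(x,v)-Aw$, we have
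\[
F'=-\int_\Om\Phi(x,w)+\sum_i\mathcal D_i,\qquad
\mathcal D_i=\int_\Om W_i|w_i|w_i\Big(\ep\frac{\Delta u_i}{u_i}+\frac{f_i(x,v)}{d_i}\Big).
\]
We claim that for small $\ep$,
\begin{equation}\label{Di}
\mathcal D_i\le C\ep^{2/3}\int_\Om|w_i|^3.
\end{equation}

Suppose first that $v_i\equiv0$. Then $\mathcal D_i=\int_\Om W_i\big(\ep u_i\Delta u_i+f_i(x,v)u_i^2/d_i\big)$. Under $\mathbf{(H_1)}$ this is nonpositive by \eqref{sat}. Under $\mathbf{(H_2)}$, integration by parts and \eqref{gap1} bound it by $(C\ep-c\ep^{1/3})\int_\Om u_i^2\le0$.

Suppose next that $v_i>0$. Put $z=u_i/v_i$ and $h(z)=|z-1|(z-1)/z$, so that $h'(z)=|z-1|(z+1)/z^2$. Then
\begin{align*}
\mathcal D_i&=\ep\int_\Om W_ih(z)\,{\rm div}(v_i^2\nabla z)\\
&=-\ep\int_\Om W_iv_i^2h'(z)|\nabla z|^2-\ep\int_\Om v_i^2h(z)\nabla W_i\cdot\nabla z.
\end{align*}
Under $\mathbf{(H_1)}$ the last term vanishes and $\mathcal D_i\le0$. Under $\mathbf{(H_2)}$ let $\psi=|z-1|^{3/2}(z+1)^{-1/2}$. Direct computation gives
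\[
h^2=h'\psi^2,\qquad|\nabla\psi|^2\le4\frac{|z-1|}{z+1}|\nabla z|^2\le4h'|\nabla z|^2,\qquad v_i^3\psi^2\le|w_i|^3.
\]
By Young's inequality and then \eqref{hardy},
\begin{align*}
\mathcal D_i&\le-c\ep\int_\Om v_i^2|\nabla\psi|^2+C\ep\int_\Om v_i^2\psi^2\\
&\le-(c-C\ep^{2/3})\,\ep\int_\Om v_i^2|\nabla\psi|^2+C\ep^{2/3}\int_\Om|w_i|^3.
\end{align*}
This proves \eqref{Di}. Together with \eqref{fins} it gives, for small $\ep$,
\begin{equation}\label{Fp}
F'\le-2c_1\int_\Om|w|^3+C_1\int_\Om|\KK(x)w|^3.
\end{equation}

\emph{Step 3. Convergence and stability.} The function $w$ solves \eqref{weq} with $(Bw)_i=f_i(x,v)w_i-u_i(Aw)_i$. Take $\kappa$ and $T_0$ from Proposition \ref{slave} with $\theta=c_1/C_1$. By \eqref{close} there is $\kappa'>0$, independent of small $\ep$, such that $|w|\le\kappa'$ implies $|B-\KK|\le\kappa$. If $|w|\le\kappa'$ for $T-T_0\le t\le T'$, integration of \eqref{Fp} therefore gives
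\begin{equation}\label{fin}
F(T')+c_1\int_T^{T'}\!\!\int_\Om|w|^3\le F(T)+c_1\int_{T-T_0}^T\int_\Om|w|^3.
\end{equation}
Linear parabolic estimates also give, for $T\le t\le T'$,
\begin{equation}\label{smooth}
\|w(\cdot,t)\|_{C(\Ob)}^3\le C_\ep\int_{t-1}^t\int_\Om|w|^3.
\end{equation}

By Theorem \ref{th1} and \eqref{close}, if $\ep$ is small then every solution satisfies $|w|\le\kappa'$ for all large $t$. Letting $T'\to\infty$ in \eqref{fin} and using \eqref{smooth}, we get $w\to0$ uniformly. Schauder estimates give convergence in $C^2(\Ob)$.

For stability take $T=T_0$. If $w(\cdot,0)$ is small, then $w$ is small on $[0,T_0]$, and so is the right side of \eqref{fin}. By \eqref{fin} and \eqref{smooth}, $w$ then obeys an arbitrarily small bound for as long as $|w|\le\kappa'$, and hence for all time.
\end{proof}

\subsection{Independent diffusion rates}

\begin{theorem}\label{th3}
Suppose that $J(x)=\emptyset$ for all $x\in\Ob$, and replace $\ep d_i$ in \eqref{main} by $\ep_id_i$ with $\ep_i>0$. If $\max_i\ep_i$ is small, there is a globally asymptotically stable equilibrium solution.
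\end{theorem}

\begin{proof}
The sets $R$ and $X$ are now locally constant, hence independent of $x$. For $y=(y_i)_{i\in R}$ with $\partial_\nu y=0$, put
\[
(\mathcal Ty)_i=-\ep_id_i\Delta y_i+u_i^*(A_{RR}y)_i.
\]
We claim that $\|y\|_\infty\le C\|\mathcal Ty\|_\infty$ when $\max\ep_i$ is small. Otherwise there are $\ep_i^n\to0$ and $y^n$ with $\|y^n\|_\infty=|y^n(x_n)|=1$ and $\mathcal Ty^n\to0$. Group the species by the order of $\ep_i^n$, starting with the largest, and rescale about $x_n$ by $\sqrt{\ep_j^n}$ for $j$ in each group in turn. As in Step 3 of the proof of Theorem \ref{th1}, the earlier groups tend to zero and the later groups satisfy $(A_{RR}(x_0)y)_i=0$ in the weak limit. The current group converges to a bounded stationary solution of a system of the form \eqref{lin}, which vanishes. Thus $y^n(x_n)\to0$, a contradiction. By the Fredholm alternative, $\mathcal T$ is invertible.

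Fix a small $\delta>0$ and a smooth $\tilde u$ with $\partial_\nu\tilde u=0$ and $|\tilde u-u_R^*|\le\delta$. For $v_R=\tilde u+y$ and $v_X=0$, the equilibrium equations read
\[
(\mathcal Ty)_i=\ep_id_i\Delta\tilde u_i-u_i^*(A_{RR}(\tilde u-u_R^*))_i-(v_i-u_i^*)(A_{RR}(v_R-u_R^*))_i.
\]
For small $\max\ep_i$, the contraction principle gives a solution with $|y|+\ep_i|\Delta y_i|\le C\delta$. Rescaled elliptic estimates then give $\ep_i|\nabla v_i|^2\le C\delta^2$.

Independently of $\delta$, choose smooth $W_i>0$ with $\partial_\nu W_i=0$ and $W_i/d_i$ so close to $q_i$ that $\sum_i(W_i/d_i)y_i(Ay)_i\ge2c|y|^2$ for $y\in\RR^k$. Put $w=u-v$ and $F=\sum_i\int_\Om(W_i/d_i)e(u_i;v_i)$. Then $F'\le-2c\int_\Om|w|^2+\sum_i\mathcal D_i$, where for $i\in X$,
\[
\mathcal D_i=\int_\Om\big(\ep_i\Delta W_i+W_if_i(x,v)/d_i\big)u_i\le0,
\]
and for $i\in R$, with $z=u_i/v_i$,
\begin{align*}
\mathcal D_i&=-\ep_i\int_\Om\Big[W_iv_i\frac{|\nabla z|^2}{z^2}+v_i^2(z-1)\nabla\frac{W_i}{v_i}\cdot\frac{\nabla z}{z}\Big]\\
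&\le C\ep_i\int_\Om(1+|\nabla v_i|^2)w_i^2.
\end{align*}
Hence $F'\le-c\int_\Om|w|^2$ if $\delta$ and $\max\ep_i$ are small. Solutions are bounded by Lemma \ref{bdd}, so convergence and stability follow from the $L^2$ version of \eqref{smooth}.
\end{proof}

\section{Generic resources and a counterexample}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
For disjoint $R$ and $J\ne\emptyset$, let $\mathcal U_J^R$ be the set of $m\in C^1(\Ob;\RR^k)$ for which the independence required in (a) holds at every zero of $\mu_J^R$ in $\Ob$. This set is open by compactness. It is also dense. Indeed, changing $m_J$ changes $\mu_J^R$ by the same amount, so we can first make $\mu_J^R$ smooth. By Sard's theorem we can then add a small constant vector which makes $0$ a regular value on $\Om$ and on $\partial\Om$.

The intersection of the finitely many sets $\mathcal U_J^R$ is open and dense. For $m$ in it, (a) holds and $J(x)$ has at most $N$ elements. In case (i) this gives $\mathbf{(H_1)}$. In the other cases we verify (b) for $S=S_J^R(x)$. Note that (b) is unchanged when $S$ is multiplied on either side by a positive diagonal matrix.

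(ii) Only $2\times2$ matrices need to be considered. VL-stability gives $s_{11},s_{22}>0$ and $\varrho=s_{12}s_{21}/(s_{11}s_{22})<1$. If $A$ is symmetric, then $\varrho\ge0$.

If $|\varrho|<1$, we can scale $S$ to have unit diagonal and off-diagonal entries of modulus less than $1$. Then (b) follows from $y_1^2|y_2|+y_2^2|y_1|\le|y_1|^3+|y_2|^3$.

If $-16\le\varrho<0$, we can scale $S$ to have unit diagonal and $s_{12}=-s_{21}\in[-4,4]$. Let $a\ge b$ be the moduli of the two entries of $y\ne0$. With $\omega_1=\omega_2=1$, the sum in (b) is at least
\[
a^3+b^3-4ab(a-b)=a(a-2b)^2+b^3>0.
\]

(iii) Strict row dominance is preserved by passing to principal submatrices and by Gaussian elimination. So after scaling, the matrix $M$ with $M_{ii}=s_{ii}$ and $M_{ij}=-|s_{ij}|$ for $i\ne j$ satisfies $M\mathbf 1>0$, where $\mathbf 1=(1,\dots,1)^T$. Then $M^{-1}\ge0$ by the Neumann series, and $\omega=(M^T)^{-1}\mathbf 1>0$. By Young's inequality,
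\[
\sum_i\omega_i|y_i|y_i(Sy)_i\ge\sum_{i,j}\omega_iM_{ij}y_i^2|y_j|\ge\sum_i\Big(\frac23\omega_i(M\mathbf 1)_i+\frac13\Big)|y_i|^3.\qedhere
\]
\end{proof}

We finish by showing that $\mathbf{(A_2)}$ alone does not imply global stability for small diffusion, even for competitors.

\begin{example}\label{ex2}
Let $k=3$, $\Om=(0,\pi)$, $d_i=1$ and $r=2+\cos x$. For a small $\tau>0$ put
\[
A=\begin{bmatrix}1&b_+&\tau r^2\\b_-&1&\tau r^2\\0&0&1\end{bmatrix},\qquad m=\begin{pmatrix}\tau r^3\\\tau r^3\\r\end{pmatrix},\qquad b_\pm=\tfrac12e^{\pm3\cos x}.
\]
Since $b_+b_-=1/4$ and $A$ is block triangular, $\mathbf{(A_2)}$ holds. Here $u^*=(0,0,r)$ and $J(x)=\{1,2\}$ for all $x$. Condition (b) holds, while (a) fails. We use standard facts on the logistic equation from \cite{CC,Lou}.

Let $\theta_\ep>0$ be the Neumann solution of $\ep\theta''+\theta(r-\theta)=0$. For large $C$ and small $\ep$, the functions $r-\ep r^{-1}\cos x\pm C\ep^2$ are upper and lower solutions. Hence
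\[
M_\ep:=\tau r^2(r-\theta_\ep)/\ep\to M_0:=\tau r\cos x\quad\text{uniformly as }\ep\to0.
\]
The mean of $M_0$ is $\tau/2>0$. So for small $\ep\ge0$, the Neumann problem $\Theta''+\Theta(M_\ep-\Theta)=0$ has a unique positive solution $\Theta_\ep$, and $\Theta_\ep\to\Theta_0$ uniformly. Both
\[
(\ep\Theta_\ep,0,\theta_\ep)\qquad\text{and}\qquad(0,\ep\Theta_\ep,\theta_\ep)
\]
are equilibrium solutions of \eqref{main}. Their linearizations are triangular, and the blocks of the species which are present are stable. They are therefore both locally asymptotically stable if the two Neumann operators $\partial_x^2+M_\ep-b_\pm\Theta_\ep$ have negative principal eigenvalues.

As $\tau\to0$, $\Theta_0/\tau\to1/2$ uniformly. For $\ep=0$ these eigenvalues thus equal $\frac\tau2(1-\bar b+o(1))$, where
\[
\bar b=\frac1\pi\int_0^\pi b_\pm\,dx=\frac1{2\pi}\int_0^\pi\cosh(3\cos x)\,dx\ge\frac{13}{8}.
\]
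Fix $\tau$ so small that they are negative. Then for every small $\ep>0$, problem \eqref{main} has two locally asymptotically stable equilibrium solutions, and which of the first two species survives depends on the initial data.
\end{example}

\end{document}
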